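\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\far}{far}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Positive braids, essential tangles, and the bridge index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishna and Morton conjectured that the braid index of a positive braid knot equals its bridge index. We prove this for every positive braid knot with no essential tangle decomposition, and hence for all that are small or have tunnel number one. No full twist is assumed, and the given braid need not be minimal. The common value can be read from any positive braid diagram of the knot, and it is the least period of an essential periodic orbit of the monodromy. A counterexample to the conjecture would have to contain an essential tangle whose number of strings is recorded by the Alexander polynomial. We also prove that the monodromy of any non-trivial fibered knot has an essential periodic orbit of period at most the bridge index.
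\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A closed braid on $n$ strands can be drawn with $n$ maxima, so the bridge index $br(K)$ of a knot is at most its braid index $i(K)$. The difference is unbounded, even among two-bridge knots. Krishna and Morton predicted that positivity removes it.

\begin{conj}[\cite{KM}]\label{conj}
Every positive braid knot $K$ satisfies $br(K)=i(K)$.
\end{conj}

For torus knots this follows from work of Schubert \cite{Schubert}. Krishna and Morton proved it for L-space knots that are \textit{twist positive}, meaning that some positive braid for the knot contains a full twist. Their tool was the inequality
\begin{equation}\label{eq:JMZ}
\Ord_v(K)\le br(K)-1
\end{equation}
of Juh\'asz--Miller--Zemke \cite[Corollary 1.9]{JMZ}. Here $\Ord_v(K)$ is the least $k$ such that $v^k$ annihilates the torsion of the $\F_2[v]$-module $HFK^-(K)$. Himeno \cite{Himeno}, building on Feller--Krcatovich \cite{FK}, then treated all twist positive knots.

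In those results the full twist guarantees that the given braid is minimal \cite{FW, Morton}. A general positive braid can be far from minimal, and Stoimenow \cite{Stoimenow} found positive braid knots with no minimal positive braid at all. So one has to find the right braid as well as bound the bridge index. We do both, under a hypothesis on the knot exterior in place of one on the braid word.

\begin{defn}
An \textbf{essential $a$-string tangle decomposition} of $K$, for $a\geq 1$, is a sphere $P$ meeting $K$ transversely in $2a$ points, such that $P\smallsetminus K$ is incompressible in $S^3\smallsetminus K$ and neither side of $P$ consists of a single unknotted arc.
\end{defn}

\begin{thm}\label{thm:main}
If a positive braid knot $K$ has no essential tangle decomposition, then $br(K)=i(K)$.
\end{thm}

Small knots have no such decomposition \cite[Theorem 2.0.3]{CGLS}, and neither do knots of tunnel number one \cite{GR}.

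\begin{cor}
Conjecture \ref{conj} holds for small knots and for knots of tunnel number one.
\end{cor}

The proof identifies the common value dynamically. Positive braid knots are fibered. For a fibered knot $K$ with monodromy $\varphi$, let $\per(K)$ be the least $j\ge1$ such that $\varphi^j$ has a fixed point class of non-zero index. For hyperbolic $K$, this is the least period of a periodic point of the pseudo-Anosov representative, with points on the boundary of the fiber included. Theorem \ref{thm:main} is a consequence of the following statement about all positive braid knots.

\begin{thm}\label{thm:dichotomy}
Let $K$ be a non-trivial positive braid knot. At least one of the following holds.
\begin{enumerate}
\item $br(K)=i(K)=\per(K)$.
\item For some $a\le br(K)$, the knot $K$ has an essential $a$-string tangle decomposition, and $\Delta_K(t)/(1-t)=1-mt^a+O(t^{a+1})$ with $m>0$.
\end{enumerate}
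If $K$ is hyperbolic and \textup{(2)} fails, then no knot concordant to $K$ has smaller bridge index or smaller braid index.
\end{thm}

\begin{rmk}
Alternative \textup{(2)} fails whenever $\Delta_K(t)=1-t+ct^s+O(t^{s+1})$ with $s\ge2$ and $c>0$. Twist positive knots have this form by \cite[Theorem 1.2]{KM}, so Theorem \ref{thm:dichotomy} recovers the equality $br=i$ for them.
\end{rmk}

Our lower bound on the bridge index does not use positivity.

\begin{thm}\label{thm:period}
Every non-trivial fibered knot $K\subset S^3$ satisfies $\per(K)\le br(K)$.
\end{thm}

Here is the plan. We study closed curves, called \textit{cuts}, which run once around a positive braid diagram $D$, and extract two numbers $w(D)$ and $\nu(D)$ from them. A cut realizing $w(D)$ is a new braid axis, so $i(K)\le w(D)$. A cut realizing $\nu(D)$ gives an essential tangle decomposition. We prove this by cabling one string of a tangle many times and comparing two estimates for $\Ord_v$. Finally, a cancellation in the twisted Alexander polynomials shows that $\per(K)\ge\min\{w(D),\nu(D)\}$. When $\nu(D)\ge w(D)$, Theorem \ref{thm:period} closes the circle of inequalities.

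Several ideas are borrowed. Cuts and their intersection numbers are modeled on the discretized braids of Ghrist--Van den Berg--Vandervorst \cite{GVV}, and our floors and ceilings play the part of sub- and supersolutions in that theory. Sorting the sheets of a cut in a cover is a device from Aubry--Mather theory. Detecting periodic orbits in finite quotients follows Jiang \cite{Jiang} and Liu \cite{Liu}. Theorem \ref{thm:period} rests on \eqref{eq:JMZ} and on the isomorphism of Colin--Ghiggini--Honda \cite{CGH} between knot Floer homology and periodic Floer homology.

\subsection{Conventions}
\begin{itemize}
\item[$\circ$] The complement of the braid axis is $S^1\times\R\times\R$, with coordinates $(x,z,p)$. Diagrams lie in the $(x,z)$-annulus, and $x$ increases along every strand. \textit{Above} and \textit{beneath} refer to $z$, while \textit{over} and \textit{under} refer to $p$.
\item[$\circ$] At a crossing, the strand of greater slope passes over. We orient $S^3$ so that these crossings are positive. The rotation $(x,z,p)\mapsto(x,-z,-p)$ preserves this rule, and ``by symmetry'' refers to it.
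\item[$\circ$] We normalize $\Delta_K(t)$ to be a polynomial with constant term $1$. The full twist on $n$ strands is $\Delta_n^2$.
\item[$\circ$] For a closed positive braid $L$, we write $\chi(L)$ for the number of strands minus the number of crossings. This is the largest Euler characteristic of a Seifert surface, so it depends only on $L$. If $L$ is a knot, then $\tau(L)=g(L)$ \cite{Livingston}.
\item[$\circ$] Concordances are smooth, and Floer homology has coefficients in $\F_2$.
\end{itemize}

\subsection{Organization}
Section \ref{sec:cuts} introduces cuts and bounds the braid index. Section \ref{sec:necks} produces essential tangles, and Section \ref{sec:monodromy} bounds $\per(K)$ from below. Theorems \ref{thm:period} and \ref{thm:dichotomy} are proved in Sections \ref{sec:period} and \ref{sec:proof}. Section \ref{sec:discussion} describes what remains open.

\section{Cuts and the braid index}\label{sec:cuts}

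Let $D$ be the diagram of a closed positive $n$-braid, which in this section may be a link. Choose at least three vertical lines, called \textit{slots}, and index them cyclically by $r$. We require that every crossing lies on a slot, that no slot contains two crossings, and that no two consecutive slots both contain crossings. The points of $D$ on the slots are \textit{vertices}, and they divide $D$ into \textit{edges}. The strands divide each slot into \textit{gaps}, numbered $0,\dots,n$ from the bottom, except that gap $i$ is missing from a slot containing $\sigma_i$.

A \textbf{cut} $u=(u_r)$ is a choice of one gap in each slot. Its \textbf{cost} is
\[
c(u)=\tfrac12\sum_r|u_{r+1}-u_r|.
\]
The constant cuts are $\mathbf 0$ and $\mathbf n$. An edge is \textit{severed} if it has one end above $u$ and one beneath. We draw $u$ as the graph of a function $S^1\to\R$ which meets each severed edge once and misses the rest of $D$. The vertical annulus over this graph, completed by two points of the axis, is a sphere $P_u$ meeting the link in $2c(u)$ points. Let $T_u$ be the tangle beneath it.

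A \textit{move} pushes a cut up or down across one vertex. It is \textit{easy} if it does not increase the cost, that is, if at least half of the edges at the vertex were severed before the move. A cut $u\ne\mathbf 0$ is \textit{stuck} if it has no easy downward move.

Label the four edges at a crossing NW, NE, SW, SE, with $z$ pointing north and $x$ pointing east. Consider closed edge paths that go once around the annulus with $x$ increasing. Such a path is a \textbf{floor} if it never uses both SW and SE at a crossing, and a \textbf{ceiling} if it never uses both NW and NE.

\begin{lemma}\label{lem:moves}
Let $u$ be a cut.
\begin{enumerate}
\item A floor beneath $u$ is still beneath $u$ after an easy move.
\item If $u$ is stuck, there is a floor $Z$ beneath it such that the part of $T_u$ above $Z$ consists only of the $2c(u)$ ends of $T_u$. These ends are disjoint, and each crosses $Z$ at a point where $Z$ goes straight.
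\item Up to homeomorphism, an easy downward move changes $T_u$ only by deleting boundary-parallel arcs. If the cost is unchanged, then $P_u$ moves by an isotopy transverse to the link.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a crossing beneath $u$. If its SW edge is severed, then so is its NW edge. The same holds for SE and NE.

(1) Let $q$ be a vertex of a floor beneath $u$. If $q$ is bivalent, neither of its edges is severed. If $q$ is a crossing, the floor uses an upper edge on one side and some edge on the other, so at least three edges are not severed. In neither case is the move across $q$ easy.

(2) If $u_r>0$, let $q_r$ be the highest vertex beneath $u$ in slot $r$. As $u$ is stuck, $q_r$ has no severed edge, or is a crossing with exactly one. In particular $u_{r\pm1}>0$, so $q_r$ exists for every $r$. If $u_r>u_{r+1}$, then $q_r$ is a crossing with only its NE edge severed, and hence $u_{r+1}=u_r-1$. The case $u_r<u_{r+1}$ is similar. In all cases, the edge numbered $\min\{u_r,u_{r+1}\}$ from the bottom joins $q_r$ to $q_{r+1}$. These edges form a closed path $Z$. At a crossing, it uses SW only if NW is severed, and SE only if NE is severed. So $Z$ is a floor with the stated property.

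(3) If the cost is unchanged, the move slides one end of the tangle, or undoes a crossing between two adjacent ends. If the cost drops, the move also removes one or two short arcs with both ends on $P_u$.
\end{proof}

The symmetric statements hold for ceilings and upward moves.

\begin{defn}
A cut is \textbf{low} if no floor lies beneath it, \textbf{high} if no ceiling lies above it, and a \textbf{neck} if it is neither low nor high. Let $w(D)$ be the least cost of a cut which is both low and high. Let $\nu(D)$ be the least cost of a neck, or $\infty$ if there is none.
\end{defn}

The cut which equals $n$ in one slot and $0$ elsewhere is both low and high, so $w(D)\le n$. For an example of a neck, take the closure of $\sigma_1^3\sigma_2^2\sigma_1^2\sigma_2^3$ and the cut of cost $2$ that passes above every $\sigma_1$ and beneath every $\sigma_2$.

\begin{lemma}\label{lem:axis}
Suppose $z$ has exactly $b$ local maxima along the strands of $D$, all above the circle $z=0$, and that all its local minima lie beneath this circle. Suppose no extremum is at a crossing. Then the link is a closed $b$-braid. Its axis is the circle $z=0$, drawn under the ascending strands and over the descending ones.
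\end{lemma}

\begin{proof}
Where an ascending strand crosses a descending one, it has the greater slope and so passes over. We may therefore place the ascending arcs in $p>0$ and the descending arcs in $p<0$. The link now meets the annulus $p=0$ only at its extrema. Drag the maxima along this annulus to a common height $h$, and the minima to height $-h$. After rescaling $p$, the link lies near the torus $S^1\times\partial([-h,h]\times[-1,1])$ and runs monotonically $b$ times around the second factor. So it is braided about the circle $z=p=0$.
\end{proof}

\begin{prop}\label{prop:braid}
If $D$ represents a knot $K$, then $i(K)\le w(D)$.
\end{prop}

\begin{proof}
Let $u$ be both low and high. By Lemma \ref{lem:moves}(2), easy downward moves take $u$ to $\mathbf 0$. By symmetry, easy upward moves take it to $\mathbf n$. We obtain a sequence of upward moves from $\mathbf 0$ to $\mathbf n$, whose cost does not decrease before $u$ and does not increase afterwards.

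Redraw $D$ with straight edges, placing each vertex at the height given by the time it is passed. The order of the vertices in each slot is unchanged, so this is the same diagram. Suppose a strand has a local maximum at a vertex. Then both edges at that vertex lead downward, or at least three do if it is a crossing. So the cost drops as the vertex is passed. Hence all maxima lie above the level of $u$, and likewise all minima lie beneath it. There are thus $c(u)$ maxima. A small vertical shift of one strand near each crossing moves the crossings off the extrema, and Lemma \ref{lem:axis} applies.
\end{proof}

\section{Necks and essential tangles}\label{sec:necks}

This section proves the following.

\begin{prop}\label{prop:essential}
If $D$ represents a knot $K$ and $u$ is a neck of cost $\nu(D)$, then $P_u$ is an essential $\nu(D)$-string tangle decomposition of $K$.
\end{prop}

\subsection{Two estimates for the torsion order}
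The second half of the next proof adapts an argument of Himeno \cite{Himeno}.

\begin{lemma}\label{lem:lower}
Let $k\ge2$. Suppose a knot $J$ bounds a connected oriented surface of genus $\tau(J)-\binom k2$ in $B^4\#\overline{\mathbb{CP}}{}^2$, representing $k$ times a generator of the second homology. Then $\Ord_v(J)\ge k-1$.
\end{lemma}

\begin{proof}
For such a surface of genus $h$, Zemke's inequality \cite[Theorem 1.1]{ZemkeGr} reads
\[
\Upsilon_J(t)\ \ge\ \max_{e\text{ odd}}\ \frac{1-e^2+2ekt-2k^2t}{4}-ht\qquad(0\le t\le1).
\]
Taking $e=3$ gives $\Upsilon_J(t)\ge-\tau(J)t+kt-2$. Put $N=\Ord_v(J)$, which is positive because $J$ is non-trivial, and put $t_0=2/(N+1)$. We show that $\Upsilon_J(t_0)\le-\tau(J)t_0$. Then $kt_0\le2$, which is the claim.

Use the usual filtration coordinates $(i,j)$ on $CFK^\infty(J)$. By \cite{LivUps}, $\Upsilon_J(t_0)=-st_0$, where $s$ is least such that the generator of $H_0$ is represented by a cycle $\xi$ supported in $j+Ni\le s$. Choose such a $\xi$ whose largest $i$-coordinate, $i_0$, is as small as possible. We have $i_0\ge0$, since the subcomplex $i<0$ has no homology in degree $0$.

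The part $\xi_0$ of $\xi$ in column $i_0$ is a cycle in that column, and it is supported in $j\le s-Ni_0$. Suppose it is a boundary there. By the definition of $N$, it bounds a chain $\eta$ in the column supported in $j\le s-Ni_0+N$. Then $\xi+\partial\eta$ is supported in $i<i_0$ and in $j+Ni\le s$, contrary to our choice. So $\xi_0$ generates the homology of the column, which is a copy of $\widehat{HF}(S^3)$ in degree $2i_0$. It follows that $i_0=0$ and $s\ge\tau(J)$.
\end{proof}

The second estimate follows the proof of \cite[Proposition 4.1]{JMZ}, with a link at the middle level.

\begin{lemma}\label{lem:upper}
For every non-empty oriented link $L$ there is a number $\omega(L)$ with the following property. Suppose $b$ oriented band moves turn a knot $J$ into the split union of $L$ and a $q$-component unlink, where $q\ge\omega(L)$. Then $\Ord_v(J)\le b$.
\end{lemma}

\begin{proof}
We use the $\F_2[v]$-modules $HFL^-$ of \cite[Section 3]{JMZ} and the decorated cobordism maps of \cite{ZemkeTQFT}. Let $\omega(L)$ be the torsion order of $HFL^-(L)$. Adding a pair of basepoints replaces this module by two copies of itself, so $\omega(L)$ does not depend on the basepoints.

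Let $S$ be the cobordism from $J$ to $L$ made of the $b$ bands and $q$ disks capping the unlink. Let $\Sigma$ be $S$ followed by its reverse. Decorate $\Sigma$ so that its $\mathbf w$-region is a thin vertical strip missing the bands and the disks. Adding a tube with both feet in the $\mathbf z$-region multiplies the cobordism map by $v$ \cite[Lemma 3.1]{JMZ}. If we join each of the $q$ disks to its mirror image by a tube, we get the product cobordism of $J$ with $b$ tubes added, one for each band. Hence
\[
v^qF_\Sigma=v^b\cdot\mathrm{id}.
\]
Since $S$ is connected, we can isotope the dividing arcs on $\Sigma$ until they meet every component of $L$. By the composition law, $F_\Sigma$ factors through $HFL^-(L)$ for some choice of basepoints. So $v^qF_\Sigma$ annihilates all torsion, and therefore $v^b$ does too.
\end{proof}

\subsection{Tangles beneath a stuck cut}
Let $T$ be a union of $a$ arcs of a tangle $T_u$, and straighten $u$ to the circle $z=0$. Join the $a$ outgoing ends of $T$ to its $a$ incoming ends by generic arcs in $z>0$, each with $x$ increasing and with a single maximum of $z$. We call the result a \textit{closure} of $T$. It is a closed positive braid in which $z=0$ is a cut, for a suitable choice of slots, and the tangle above this cut is trivial. We are free to gather the ascending halves of the new arcs side by side, and to let them perform any positive braid on the way up.

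\begin{lemma}\label{lem:parallel}
Suppose $u$ is stuck and $T_u$ has no closed component. Then no arc of $T_u$ is boundary-parallel in the complement of the other arcs.
\end{lemma}

\begin{proof}
Suppose the arc $s$ is. Let $L$ be the double of $T_u$, and fix $q\ge\omega(L)$. Form a tangle $T$ by adding $q$ parallel copies of $s$, drawn just beneath $s$, and let $a$ be the number of arcs of $T$. The floor $Z$ of Lemma \ref{lem:moves}(2) is still a floor. The copies of $s$ meet $Z$ only where the two ends of $s$ cross it. So the part of $T$ above $Z$ again consists only of its $2a$ ends.

Let $K'$ be a closure of $T$ whose ascending strands perform $\Delta_a^{2M}\beta_0$. Here $\beta_0$ is a positive braid chosen so that $K'$ is a knot, and $M$ is large. We estimate $\Ord_v(K')$ in two ways.

Place the reversed mirror image $\overline{K'}$ above $K'$, and join each of the $a$ maxima of the closing arcs to its mirror image by a band. The first band produces $K'\#\overline{K'}$. The other $a-1$ bands turn this knot into the double of $T$. As $s$ is boundary-parallel, that double is the split union of $L$ and a $q$-component unlink. We have $\Ord_v(K'\#\overline{K'})=\Ord_v(K')$ by \cite[Section 3]{JMZ}, so Lemma \ref{lem:upper} gives
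\begin{equation}\label{eq:upper}
\Ord_v(K')\le a-1.
\end{equation}

Next, take the oriented smoothing of $K'$ at each crossing where $Z$ turns, and at each crossing strictly beneath $Z$. This makes $Z$ a component. Beneath it lie $a$ disjoint arcs, which can be redrawn with one minimum each, and possibly some split circles. Discard the circles, and call the resulting link $L_0$. By Lemma \ref{lem:axis}, $L_0$ consists of a closed $a$-braid and its axis $Z$, linked positively. The braid is $\Delta_a^{2M}\beta_1$, with $\beta_1$ independent of $M$. Thus $L_0$ is the closure of the $(a+1)$-braid
\[
(\sigma_a\cdots\sigma_1)(\sigma_1\cdots\sigma_a)\,\Delta_a^{2M}\beta_1=\Delta_{a+1}^2\,\Delta_a^{2M-2}\beta_1 .
\]
For large $M$, the braid $\Delta_a^{2M-2}\beta_1$ is positive. Smoothing its crossings leaves the torus link $T(k,k)$, where $k=a+1$.

Read backwards, these operations give a cobordism from $T(k,k)$ to $K'$ made of births and saddles. Each operation took place in a positive braid diagram, so the Euler characteristic of the cobordism is $\chi(K')-\chi(T(k,k))=\chi(K')-k+k(k-1)$. The link $T(k,k)$ bounds $k$ disjoint disks in $B^4\#\overline{\mathbb{CP}}{}^2$, namely the proper transforms of $k$ lines through the origin. Together they represent $k$ times a generator. Attaching them gives a connected surface bounded by $K'$, of genus $g(K')-\binom k2=\tau(K')-\binom k2$. Lemma \ref{lem:lower} now gives $\Ord_v(K')\ge a$, contradicting \eqref{eq:upper}.
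\end{proof}

\begin{lemma}\label{lem:two}
Let $s'$ and $s''$ be knotted arcs of a tangle $T_u$. Then no disk splits the tangle $s'\cup s''$.
\end{lemma}

\begin{proof}
Suppose a disk does. Take a closure $L$ of $s'\cup s''$ with two components, on $n'$ strands say. Arrange that the two new maxima lie side by side above everything else, so that some $\sigma_{n'-1}$ is a crossing between the two components. Both components of $L$ contain a local knot.

By Cromwell \cite{Cromwell} (see also \cite{Ozawa}), a connected positive braid diagram represents a non-split link. This link is prime or trivial unless some circle meets the diagram in two points and has crossings on both sides. Such a circle separates the letters $\sigma_j$ with $j<i$ from those with $j\ge i$, for some $i$. If there is one, take $i$ maximal. Both components of $L$ appear on its upper side, so its lower side is a single arc. Thus $L$ is a prime two-component link with at most one of its components tied in a local knot. This contradicts the uniqueness of prime decompositions of links \cite{Hashizume}.
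\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:essential}]
By symmetry, it is enough to treat the lower side of $P_u$. An easy move takes a neck to a neck, so it cannot reduce the cost of $u$. By Lemma \ref{lem:moves}(3), we may therefore assume that $u$ is stuck. Lemma \ref{lem:parallel} shows that $T_u$ is not a single unknotted arc.

Suppose that a compressing disk splits $T_u$ into non-empty tangles $T'$ and $T''$. By Lemma \ref{lem:two}, we may assume that every arc of $T''$ is unknotted.

Erase $T''$, pass to a closure of $T'$, and apply easy downward moves to the boundary cut for as long as possible. If we reach $\mathbf0$, then some arc of $T'$ is boundary-parallel in $T'$. It is then boundary-parallel in $T_u$, contrary to Lemma \ref{lem:parallel}. So we reach a stuck cut. Its cost $a'$ is at most the number of arcs of $T'$, so $a'<c(u)$. Let $Z'\subset T'$ be the floor given by Lemma \ref{lem:moves}(2). A curve just above $Z'$ meets $T'$ in $2a'$ points.

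Now let $s$ be any arc of $T''$. It is unknotted and split from $T'$, so it is boundary-parallel in $T'\cup s$. Apply easy downward moves in a closure of $T'\cup s$. The floor $Z'$ stays beneath the cut, so we end at a stuck cut above $Z'$. By Lemmas \ref{lem:moves}(3) and \ref{lem:parallel}, the arc $s$ was deleted along the way. Hence $s$ lies entirely above $Z'$.

A curve just above $Z'$ therefore misses $T''$, and it determines a cut of $D$ of cost at most $a'$. The floor $Z'$ lies beneath this cut, and any ceiling above $u$ lies above it. So it is a neck of cost less than $\nu(D)$, a contradiction.
\end{proof}

\section{Cuts and the monodromy}\label{sec:monodromy}

In this section, $D$ represents a non-trivial knot $K$ with group $G$. We write $w=w(D)$ and $\nu=\nu(D)$. Every $\sigma_i$ occurs in $D$, so only $\mathbf 0$ and $\mathbf n$ have cost zero, and $\nu\geq1$.

\begin{prop}\label{prop:period}
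We have $\per(K)\ge\min\{w,\nu\}$. If $\nu<w$, then $\Delta_K(t)/(1-t)=1-mt^\nu+O(t^{\nu+1})$ with $m>0$.
\end{prop}

\subsection{Cheap cuts}
Let $D^k$ be the $k$-fold cyclic cover of $D$, with the lifted slots. Call a cut of $D^k$ \textit{cheap} if its cost is less than $w$ and at most $\nu$. A cheap cut of $D$ has exactly one \textit{type}: low, high, or neck.

\begin{lemma}\label{lem:type}
Cheap cuts of $D$ that differ by a move have the same type.
\end{lemma}

\begin{proof}
Name them $u$ and $u'$, with $c(u')\le c(u)$. By Lemma \ref{lem:moves}(1) and symmetry, every floor beneath $u$ is beneath $u'$, and every ceiling above $u$ is above $u'$. So $u'$ has the type of $u$, or else it is a neck. If it is a neck, both costs equal $\nu$. We can then exchange the two cuts and see that $u$ is a neck.
\end{proof}

A cut $U$ of $D^k$ chooses $k$ gaps over each slot of $D$. Sorting them gives cuts $u^1\le\dots\le u^k$ of $D$.

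\begin{lemma}\label{lem:cover}
Let $U$ be a cheap cut of $D^k$. Then $\sum_i c(u^i)\le c(U)$, and all the $u^i$ have the same type. If they are low, or high, then so is $U$. If they are necks, then $k=1$.
\end{lemma}

\begin{proof}
Parametrize $S^1$ as $\R/\Z$, and interpolate $U$ linearly to a $k$-periodic function $\R\to[0,n]$. Sorting its $k$ translates gives continuous $1$-periodic functions $f_1\le\dots\le f_k$, which restrict to the $u^i$ on the slots. Their total variations over a period sum to $2c(U)$. This proves the inequality.

The graph of $U$ has connected image in $S^1\times[0,n]$. So for each $i<k$ there is a point $x_0$ with $f_i(x_0)=f_{i+1}(x_0)$. For $x\in[x_0,x_0+1]$, consider the function equal to $f_{i+1}$ on $[x_0,x]$ and to $f_i$ on $(x,x_0+1]$. Its jump at $x$ satisfies
\[
f_{i+1}(x)-f_i(x)\le \Var_{[x,x_0+1]}f_{i+1}+\Var_{[x_0,x]}f_i ,
\]
so its total variation is at most $\Var f_i+\Var f_{i+1}\le2c(U)$. As $x$ increases, we obtain cheap cuts leading from $u^i$ to $u^{i+1}$, changing one slot at a time. Cost is convex in each coordinate, so each change is a sequence of moves through cheap cuts. By Lemma \ref{lem:type}, the types agree.

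Suppose a floor of $D^k$ lies beneath $U$. The upper envelope of its projection is a closed path beneath $u^k$. If the envelope enters a crossing by SW, then some sheet of the floor does so. That sheet leaves by NE, and hence so does the envelope. Thus the envelope is a floor, and $u^k$ is not low. The statement for high cuts is symmetric. Finally, if the $u^i$ are necks, then $k\nu\le c(U)\le\nu$.
\end{proof}

Define the type of a cheap cut $U$ of $D^k$ to be the common type of the $u^i$. A move on $U$ changes one $u^i$ by a move, so Lemma \ref{lem:type} holds for $D^k$ as well.

\subsection{A cancellation}
An \textit{itinerary} in $D^k$ is a cyclic sequence $y=(y_r)$ in $\{0,\dots,n\}$, indexed by the slots, subject to one rule. At a slot containing $\sigma_i$, the value $y_r=i$ is allowed only if $y_{r-1}=i$. In that case we say that $y$ \textit{threads} the crossing. Let $\theta(y)$ be the number of threaded crossings.

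An itinerary determines a loop in $S^3\smallsetminus K$. At slot $r$, the loop passes through gap $y_r$, or between the two strands of a threaded crossing. Between slots, it passes over the strands when going up and under them when going down. Let $[y]$ be its conjugacy class in $G$. Its linking number with $K$ is
\[
c(y)=\tfrac12\sum_r|y_r-y_{r-1}|+\theta(y).
\]
This extends the cost of a cut, and we use the word \textit{cheap} as before.

A \textit{walk} is an itinerary in $\{1,\dots,n-1\}$ which changes gap only when a crossing is in its way. That is, $y_r=y_{r-1}$ unless slot $r$ contains $\sigma_i$ and $y_{r-1}=i$, in which case $y_r\in\{i-1,i,i+1\}$.

\begin{lemma}\label{lem:cancel}
In the free abelian group on the conjugacy classes of $G$, the sum of $(-1)^{\theta(y)}[y]$ over the cheap walks $y$ in $D^k$ is zero if $k\ge2$. If $k=1$, it is the sum of $[u]$ over the cheap stuck necks $u$.
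\end{lemma}

\begin{proof}
We enlarge the sum and then cancel it in two ways. A \textit{cell} of a slot is a single gap, of dimension $0$, or a pair of consecutive gaps, of dimension $1$. In a slot containing $\sigma_i$, the gaps $i-1$ and $i+1$ are consecutive. For a cell $C$ and $j\in\{0,\dots,n\}$, let $\far(j,C)$ be the element of $C$ farthest from $j$. The only tie is for $C=\{i-1,i+1\}$ and $j=i$, and there we put $\far(j,C)=i$.

A \textit{marked cube} $(Q,y)$ is a product $Q=\prod_rQ_r$ of cells, one in each slot of $D^k$, together with an itinerary satisfying $y_r=\far(y_{r-1},Q_r)$ for all $r$. Put
\[
\Omega=\sum(-1)^{\dim Q}[y],
\]
summed over the marked cubes for which $y$ is cheap.

\textit{Summing over $Q$.} Fix $y$ and $r$, and count with signs the cells $C$ for which $\far(y_{r-1},C)=y_r$. Suppose first that $y_{r-1}$ is a gap of slot $r$. The count is $1$ if $y_r=y_{r-1}$. For any other gap $y_r$, the $0$-cell $\{y_r\}$ cancels the $1$-cell whose far end is $y_r$. Suppose next that slot $r$ contains $\sigma_i$ and $y_{r-1}=i$. The count is $1$ for $y_r=i\pm1$, it is $-1$ for $y_r=i$, and it is $0$ otherwise. An itinerary with non-zero count that reaches $0$ or $n$ must stay there. So $\Omega$ is the sum in the lemma, plus $[\mathbf0]+[\mathbf n]$.

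\textit{Types of cubes.} Let $u$ be a vertex of $Q$, that is, a cut with $u_r\in Q_r$ for all $r$. Put $d_r=|u_r-y_r|$. Put $s_r=2$ if $y$ threads slot $r$, and $s_r=|y_r-y_{r-1}|$ otherwise. By the definition of $\far$, we have $|u_r-y_{r-1}|=s_r-d_r$. Therefore $|u_r-u_{r-1}|\le s_r-d_r+d_{r-1}$, and summing gives $c(u)\le c(y)$. So all vertices of a cube occurring in $\Omega$ are cheap, and they have a common type.

\textit{An involution.} Consider the marked cubes of low or neck type whose top vertex is a given cut $u$. Suppose that $u$ has an easy downward move, and fix one. Say it replaces $u_r$ by the next gap $e<u_r$. We pair the cubes by switching $Q_r$ between $\{u_r\}$ and $\{e,u_r\}$, and switching $y_r$ between $u_r$ and $y_r'=\far(y_{r-1},\{e,u_r\})$. We must check that $y_{r+1}$ and $[y]$ are unaffected. Note that $y_{r-1}\le u_{r-1}$.
\begin{itemize}
\item If $y_{r-1}\le e$, then $y_r'=u_r$, and the itinerary does not change.
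\item If $y_{r-1}\ge u_r$, then $y_r'=e$. Since $u_{r-1}\ge u_r$ and the move is easy, $u_{r+1}\le e$. So $y_{r+1}$ is the bottom element of $Q_{r+1}$ for both choices. Both loops descend under the strands from $y_{r-1}$ to $y_{r+1}$, so they are homotopic.
\item Otherwise slot $r$ contains $\sigma_i$, with $u_r=i+1$ and $y_{r-1}=y_r'=i$. Since $u_{r-1}\ge i$ and the move is easy, $u_{r+1}\le i$. Again $y_{r+1}$ is the bottom element of $Q_{r+1}$ for both choices. One loop threads the crossing. The other passes over its understrand and then under its overstrand, so the two are homotopic.
\end{itemize}
Paired cubes have opposite signs, and cancel.

Suppose instead that $u$ has no easy downward move. By Lemmas \ref{lem:moves}(2) and \ref{lem:cover}, either $u=\mathbf0$, or $k=1$ and $u$ is a stuck neck. In the second case $c(u)=\nu$, so no downward move from $u$ gives a cheap cut. In both cases the only cube is $\{u\}$, and it contributes $[u]$. By symmetry, the cubes of high type contribute $[\mathbf n]$. Comparing the two evaluations of $\Omega$ proves the lemma.
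\end{proof}

\subsection{Twisted torsion}

\begin{proof}[Proof of Proposition \ref{prop:period}]
Let $\rho$ be a complex representation of $G$ with finite image. Let $\zeta_\rho(t)$ be the Reidemeister torsion of the exterior of $K$, twisted by $\gamma\mapsto t^{\operatorname{lk}(\gamma,K)}\rho(\gamma)$. It is defined up to a monomial, and we normalize it to be a power series with constant term $1$. For trivial $\rho$, it is $\Delta_K(t)/(1-t)$. Computing it from the fibration gives the twisted Lefschetz formula \cite{Jiang}:
\begin{equation}\label{eq:lefschetz}
\log\zeta_\rho(t)=\sum_{j\ge1}\frac{t^j}{j}\sum_{\mathcal F}\ind(\mathcal F)\,\tr\rho(\gamma_{\mathcal F}).
\end{equation}
Here $\mathcal F$ runs over the fixed point classes of $\varphi^j$, and $\gamma_{\mathcal F}$ is the corresponding closed orbit of the suspension flow.

We compute it again from the Dehn complex of $D$, which is a spine of the exterior. This complex has two vertices, an edge through each region of $D$, and a square between the two strands of each crossing. The edges through the top and bottom regions form the braid axis $A$. Each of the other regions is the west region of exactly one crossing, so the remaining edges correspond to the squares. In terms of the four regions at a crossing, the boundary of its square is $W-S+E-N$.

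The twisted boundary map relative to $A$ is therefore $I-B$. The matrix $B$ has entries from $W$ to $S$, $N$ and $E$, given by parallel transport across the square with signs $+$, $+$ and $-$. These are exactly the three steps a walk can take at a crossing. Hence $\zeta_\rho(t)=\det(I-B)/\det(I-t^n\rho(A))$. Expand $\log\det(I-B)$ as a sum over closed paths, and group the paths by their winding number $k$ about $A$. This gives
\begin{equation}\label{eq:walks}
\log\zeta_\rho(t)\equiv-\sum_{k\ge1}\frac1k\sum_{\text{walks $y$ in }D^k}(-1)^{\theta(y)}\,\tr\rho([y])\,t^{c(y)}\pmod{t^n}.
\end{equation}
A walk $y$ takes at least one and at most $2c(y)$ steps at crossings. So the series converges and has no constant term, which confirms the normalization.

Recall that $w\le n$. By Lemma \ref{lem:cancel}, the coefficient of $t^j$ in \eqref{eq:walks} vanishes for every $\rho$ whenever $j<\min\{w,\nu\}$. The group $G$ is conjugacy separable \cite{HWZ}, and the characters of a finite group span its class functions. So \eqref{eq:lefschetz} shows that, for such $j$, the formal sum $\sum_{\mathcal F}\ind(\mathcal F)[\gamma_{\mathcal F}]$ of conjugacy classes is zero. Two fixed point classes give conjugate orbits exactly when a power of $\varphi$ takes one to the other, and then their indices are equal \cite{Jiang}. No cancellation is possible, so every index is zero. Thus $\per(K)\ge\min\{w,\nu\}$.

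Now suppose $\nu<w$, and take $\rho$ trivial. Lemma \ref{lem:cancel} and \eqref{eq:walks} give $\zeta_\rho(t)=1-mt^\nu+O(t^{\nu+1})$, where $m$ counts the stuck necks of cost $\nu$. Easy downward moves take any neck of cost $\nu$ to one of these, so $m>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:period}}\label{sec:period}

We use the following result.

\begin{thm}[{\cite[Corollary 1.9 and Section 2.4]{CGH}}]\label{thm:CGH}
Let $C\subset S^3$ be a fibered knot of genus $g$. Represent its monodromy by an area-preserving diffeomorphism $\psi$ of zero flux, which is the identity on the boundary and the shear $(s,\vartheta)\mapsto(s,\vartheta-s)$ on a collar. Then $\widehat{HFK}(\overline C,j-g)$ is isomorphic to the periodic Floer homology $PFH^\sharp(\psi,j)$.
\end{thm}

We need only the generators of the complex defining $PFH^\sharp(\psi,j)$. After a small perturbation, they are collections of total period $j$, made of interior periodic orbits and at most one copy of a single boundary orbit of period one. The flux is defined on the kernel of $\psi_*-1$ in the first homology of the fiber. That kernel is zero for a knot in $S^3$.

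\begin{lemma}\label{lem:gap}
Let $C$ be a hyperbolic fibered knot of genus $g$, and let $d\ge2$. Suppose its pseudo-Anosov monodromy has no periodic point of period less than $d$, in the interior or on the boundary. Then $\widehat{HFK}(C,g-j)$ has dimension one for $j=0,1$, and vanishes for $2\le j<d$. Moreover, $\Ord_v(C)\ge d-1$.
\end{lemma}

\begin{proof}
The fractional Dehn twist coefficient of $C$ is $0$ or $\pm1/k$ for an integer $k\geq2$, by a theorem of Gabai (see \cite[Theorem 4.5]{KR}). By our hypothesis on the boundary, it is $\pm1/k$ with $k\ge d$.

Collapse the boundary of the fiber to a point. Smooth the pseudo-Anosov map in small neighborhoods of this point and of the singular orbits, preserving area, as in \cite[Section 3]{CottonClay}. Near the collapsed boundary, the smoothed map permutes the sectors between the prongs in cycles of length $k$, and we may take it to be a rotation of order $k$ near the center. So the center is the only periodic point of period less than $d$.

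Replace a small disk about the center by a collar on which the rotation passes monotonically from $\pm1/k$ of a turn to zero. Interior periodic points of the collar have period at least $k$. Mirroring $C$ if necessary, which affects neither hypothesis nor conclusion, we may assume that the shear has the sign required in Theorem \ref{thm:CGH}. The only generators of degree less than $d$ are then the empty collection and the boundary orbit. The symmetries of $\widehat{HFK}$ give the stated dimensions.

Take a reduced model of the knot Floer complex over $\F_2[U,V]$. Let $\xi$ and $\eta$ be the generators in Alexander gradings $g$ and $g-1$. They cannot be joined by both a vertical and a horizontal arrow, since then $UV\xi$ would occur exactly once in $\partial^2\xi$. So there is no arrow between them in one of the two complexes obtained by setting $U=0$ or $V=0$. That complex splits into one free generator and pairs of generators joined by an arrow. At least one of $\xi$ and $\eta$ belongs to a pair, and its partner has Alexander grading at most $g-d$. This pair gives torsion of order at least $d-1$. Both complexes have torsion order $\Ord_v(C)$, and the lemma follows.
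\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
Let $C$ be a fibered knot which is hyperbolic or a torus knot. We claim that the pseudo-Anosov or periodic representative of its monodromy has a periodic point of period $j\le br(C)$, which in the periodic case is a cone point. In the hyperbolic case, Lemma \ref{lem:gap} with $d=br(C)+1$ would otherwise contradict \eqref{eq:JMZ}. For $T(p,\pm q)$ with $1<p<q$, an exceptional fiber gives a cone point of period $p=br(C)$.

A non-trivial fibered knot $K$ is a satellite of such a knot $C$, with winding number $\ell\ge1$. Here we allow $C=K$ and $\ell=1$. The fiber of $K$ meets the exterior of $C$ in $\ell$ copies of the fiber of $C$. These are pieces of the Nielsen--Thurston decomposition of $\varphi$. They are permuted cyclically, and the first return map is the monodromy of $C$.

Hence $\varphi^{\ell j}$ has a fixed point in a pseudo-Anosov piece, or an isolated fixed point in a periodic piece. Such a point lies in a fixed point class of non-zero index \cite{JG}. Schubert's inequality for satellites \cite{Schubert, Schultens} now gives
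\[
\per(K)\le \ell j\le \ell\cdot br(C)\le br(K).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:dichotomy}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Let $D$ be any positive braid diagram of $K$, and write $w=w(D)$ and $\nu=\nu(D)$.

Suppose $\nu<w$. Proposition \ref{prop:essential} gives an essential $\nu$-string tangle decomposition. Proposition \ref{prop:period} gives the form of the Alexander polynomial. With Theorem \ref{thm:period}, it also gives $\nu\le\per(K)\le br(K)$. So (2) holds with $a=\nu$.

Suppose $\nu\ge w$. Proposition \ref{prop:period}, Theorem \ref{thm:period} and Proposition \ref{prop:braid} give
\begin{equation}\label{eq:chain}
w\le\per(K)\le br(K)\le i(K)\le w,
\end{equation}
so (1) holds.

Finally, suppose that $K$ is hyperbolic and (2) fails. Then $\nu\ge w$, so $\per(K)=w$. Every periodic point of the pseudo-Anosov monodromy lies in a class of non-zero index \cite{JG}. By Lemma \ref{lem:gap}, $\widehat{HFK}(K)$ vanishes in Alexander gradings strictly between $g-w$ and $g-1$, where $g=g(K)$.

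Let $J$ be concordant to $K$. By Dai--Hom--Stoffregen--Truong \cite[Section 6]{DHST}, the knot Floer complexes of $J$ and $K$ over $\F_2[U,V]/(UV)$ contain the same standard complex as a direct summand. This summand is a zigzag of horizontal and vertical arrows, whose two ends have Alexander gradings $\pm\tau(K)=\pm g$. The zigzag must cross the gradings in which $\widehat{HFK}(K)$ vanishes, so one of its arrows has length at least $w-1$. Hence $\Ord_v(J)\ge w-1$, and $i(J)\ge br(J)\ge w$ by \eqref{eq:JMZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The claim is clear for the unknot. For any other knot with no essential tangle decomposition, alternative (2) fails, so (1) holds.
\end{proof}

\section{Discussion}\label{sec:discussion}

Let $K$ be a non-trivial knot covered by Theorem \ref{thm:main}. By Proposition \ref{prop:essential}, no positive braid diagram $D$ of $K$ has a neck. So \eqref{eq:chain} gives $br(K)=i(K)=w(D)$ for every such $D$. Both indices are thus found by a finite search in one diagram, and Proposition \ref{prop:braid} constructs a minimal braid.

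We have not proved Conjecture \ref{conj} in full. What remains is the case in which every positive braid diagram of $K$ has a neck cheaper than $w(D)$. When $K$ is composite, Schubert's formula $br(K_1\#K_2)=br(K_1)+br(K_2)-1$ reduces the question to the summands, which are positive braid knots by \cite{Cromwell}. In particular, the conjecture holds for connected sums of the knots treated here.

The lower bounds used in this paper cannot settle the remaining case alone. For the connected sum of two positive trefoils, $\per=1$ and $\Ord_v=1$, while the bridge index is three. A full proof appears to need a substitute for Schubert's formula along the essential spheres of Proposition \ref{prop:essential}.

\end{document}
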